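\documentclass[a4paper]{article}
\usepackage{amsmath, amsthm, amssymb, fullpage}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{case}{Case}[thm]
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newtheorem{clm}{Claim}
\newenvironment{poc}{\begin{proof}[Proof of Claim \theclm]}{\end{proof}}

\newcommand{\eps}{\varepsilon}
\newcommand{\HH}{\mathcal H}
\newcommand{\FF}{\mathbb F}
\DeclareMathOperator{\tc}{tc}

\title{Exact bounds for large tight components in $3$-graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f_k(x)$ be the proportion of the vertices which some tight component must meet in an $n$-vertex $k$-graph of minimum codegree $xn$. Georgakopoulos, Haslegrave and Montgomery bounded $f_3$ from above by a step function, with one step for each projective plane. We show that a plane of large order $q$ gives the exact value of $f_3$ on all but an $O(1/q)$ proportion of its step, and gives the value to within $O(q^{-3})$ on the rest. We also prove that $f_k(x)\sim x$ as $x\to0$ for every $k$, and find the best possible second term in the lower bound for $k=4$.
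\end{abstract}

\section{Introduction}\label{sec:intro}
This paper determines exactly how large a tight component is forced in a $3$-uniform hypergraph by its minimum codegree, on a sequence of intervals of codegrees approaching zero.

Two edges of a $k$-graph $\HH$ lie in the same \emph{tight component} if they are joined by a sequence of edges in which consecutive edges share $k-1$ vertices. Write $\tc(\HH)$ for the largest number of vertices met by a tight component. The \emph{minimum codegree} $\delta_{k-1}(\HH)$ is the least number of edges containing a set of $k-1$ vertices.

Most work on this topic concerns components which meet every vertex. Mycroft (see \cite{GHM}) showed that minimum codegree $\lfloor n/3\rfloor$ forces such a component in an $n$-vertex $3$-graph, and asymptotically the same condition forces a spanning sphere \cite{GHMN}. Di Braccio, Hearn, Lada, Neve and Zhang \cite{DHLNZ} recently proved that the threshold for $4$-graphs is $\lfloor n/4\rfloor$, and Allsop, Lamaison, Lang and Rathke \cite{ALLR} treated $3$-graphs under a vertex degree condition. To study smaller codegrees, Georgakopoulos, Haslegrave and Montgomery \cite{GHM} introduced the following function.

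\begin{definition}
For $x\in(0,1]$, let $f_k(x)$ be the infimum of $\liminf\tc(\HH_n)/n$ over all sequences of $n$-vertex $k$-graphs $\HH_n$ with $\delta_{k-1}(\HH_n)\geq xn-O(1)$.
\end{definition}

Each $f_k$ is non-decreasing, and $f_2(x)=1/\lfloor 1/x\rfloor$. To describe what is known about $f_3$, put
\[x_q=\frac{q^2+1}{(q+1)(q^2+q+1)}\quad\text{and}\quad y_q=\frac{q+1}{q^2+q+1}\,,\]
so that $1/x_q=q+2+\frac{q-1}{q^2+1}$ and $1/y_q=q+\frac1{q+1}$.

\begin{thm}[Georgakopoulos, Haslegrave and Montgomery \cite{GHM}]\label{old}
Let $q\geq2$ be an integer. If a projective plane of order $q$ exists, then $f_3(x)\leq y_q$ for $x\leq x_q$. In any case,
\[f_3(x)\geq\max\biggl\{\frac1{q+1},\frac{3(q+2)x-2}{q}\biggr\}\quad\text{for }\frac1{q+3}\leq x\leq\frac1{q+2}\,.\]
\end{thm}

The bounds of \cite{GHM} agree nowhere below $x_2=5/21$, and we know of no published improvement. On about two thirds of the step $(x_{q+1},x_q]$ they differ by roughly $q^{-2}$, which is the whole height of a step. Our main result shows that the upper bound is the correct one.

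\begin{thm}\label{main}
There is a constant $C$ such that, for every sufficiently large integer $q$,
\[f_3(x)\geq\begin{cases}y_q&\quad\text{if }x\geq x_{q+1}+Cq^{-3}\,;\\ y_q-Cq^{-3}&\quad\text{if }x>x_{q+1}\,.\end{cases}\]
Furthermore, for each $x\in[x_{q+1}+Cq^{-3},x_q]$, we have $f_3(x)=y_q$ if and only if a projective plane of order $q$ exists.
\end{thm}

Since $x_q-x_{q+1}\sim q^{-2}$, this determines $f_3$ on all but an $O(1/q)$ proportion of $(x_{q+1},x_q]$ for every large prime power $q$. By the last statement, a formula for $f_3$ valid everywhere would decide which large orders of projective plane exist. The endpoints of the steps are also exact: for a large prime power $q$ we have $f_3(x_q)=y_q$, whereas $f_3(x)\geq y_{q-1}-O(q^{-3})$ for every $x>x_q$. As a by-product, $f_3$ has infinitely many discontinuities, as conjectured in \cite{GHM}.

The same paper asks for asymptotic formulae for $f_k$ when $k>3$, noting that its construction does not extend directly. It also suggests that a lower bound $1/(1/x-c)$ with $c>2$ should then hold for small $x$. We give such a formula and confirm this.

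\begin{thm}\label{higher}
Fix $k\geq4$. Then $f_k(x)\geq x+3x^2-O(x^3)$, and
\[f_k\biggl(\frac{q-k+1}{q^2}\biggr)\leq\frac1q\quad\text{for every prime power }q\geq k\,.\]
In particular, $f_k(x)\sim x$ as $x\to0$.
\end{thm}

At these points the upper bound is $x+(k-1)x^2+O_k(x^3)$, so the coefficient $3$ is best possible for $k=4$. We do not know the best coefficient for $k\geq5$.

Theorem~\ref{main} falls short of an exact value on a whole step, because of an interval of length $O(q^{-3})$ at its left-hand end. We have not been able to close this gap.

\begin{problem}
For large $q$, is $f_3(x)\geq y_q$ for every $x>x_{q+1}$?
\end{problem}

We follow Mycroft and \cite{GHM} in colouring pairs of vertices by tight components. The lower bound in \cite{GHM} then applies a theorem of F\"uredi \cite{Fur81} on intersecting hypergraphs. We instead estimate the number of components so accurately that its integrality finishes the proof. The second-moment counts we use for this are of the kind familiar from Fisher's inequality; for the related problem of covering pairs by few sets, with no codegree condition, see \cite{Fur90}.

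\section{Colourings by tight components}\label{sec:basic}
It is convenient to rescale. Give each vertex of an $n$-element set $V$ weight $M/n$, for some $M>0$. We write $|S|$ for the weight of $S\subseteq V$ and use integrals for weighted sums, taken over $V$ unless otherwise indicated.

Colour the pairs $uv$ of vertices, including the loops $vv$, and let $\Gamma_c(v)$ be the set of $u$ for which $uv$ has colour $c$. For $\delta>0$, we call this a \emph{$\delta$-colouring} if $|\Gamma_c(u)\cap\Gamma_c(v)|\geq\delta$ whenever $uv$ has colour $c$. A $3$-graph with minimum codegree at least $\delta n/M$ gives a $\delta$-colouring: colour each pair of distinct vertices by the tight component of the edges containing it, and give each loop any colour already present at its vertex.

Let $N$ be the number of colours. Let $V_c$ be the set of vertices meeting colour $c$, and write $c\ni v$ if $v\in V_c$. For $v\in V_c$, put
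\[w_c=|V_c|\,,\quad\sigma_c=w_c-\delta\,,\quad B_c(v)=V_c\setminus\Gamma_c(v)\,,\quad a_c(v)=|B_c(v)|\,.\]
Then
\begin{equation}\label{union}|B_c(u)\cup B_c(v)|\leq\sigma_c\quad\text{whenever $uv$ has colour $c$}\,,\end{equation}
and in particular $a_c(v)\leq\sigma_c$. Let $K(u,v)\geq1$ be the number of colours meeting both $u$ and $v$, and let $r(v)=K(v,v)$. Since the sets $\Gamma_c(v)$ partition $V$, we may define
\begin{equation}\label{defA}A(v)=\sum_{c\ni v}a_c(v)=\sum_{c\ni v}w_c-M=\int(K(u,v)-1)\,du\,.\end{equation}
It follows that
\begin{equation}\label{excess}\sum_{c\ni v}(2a_c(v)-\sigma_c)=A(v)-M+r(v)\delta\,.\end{equation}

A $\delta$-colouring is \emph{$q$-balanced} if $|M-q^2|\leq4q$ and $q-3\leq\delta\leq w_c\leq q+4$ for every $c$. Throughout this section the colouring is $q$-balanced, $q$ is a large real number, and implied constants are absolute. Using $r(v)\delta\leq M\leq r(v)(q+4)$ and $\sum_cw_c=\int r$, we have
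\[\sigma_c\leq7\,,\quad r(v)=q+O(1)\,,\quad A(v)=O(q)\,,\quad N=q^2+O(q)\,.\]

The two sets in \eqref{union} are usually almost disjoint, so $a_c$ is on average at most about $\sigma_c/2$. We need a precise form of this.

\begin{prop}\label{average}
Let $T\subseteq V_c$ have weight at least $5L$, where $L>0$. Let $G\subseteq T\times T$ be a symmetric set of pairs of colour $c$, in which every vertex of $T$ has a neighbourhood of weight at least $|T|-L$. Then
\begin{equation}\label{fine}\int_T(2a_c-\sigma_c)\leq\frac5{|T|}\iint_G|B_c(u)\cap B_c(v)|\,.\end{equation}
Moreover, there is an absolute constant $L_0>0$ such that
\begin{equation}\label{coarse}\int_T(2a_c-\sigma_c)\leq L_0\quad\text{for every }T\subseteq V_c\,.\end{equation}
\end{prop}
\begin{proof}
Write $t=|T|$, write $\Omega$ for the double integral, and let $\eta=a_c-\sigma_c/2$. By \eqref{union},
\[\eta(u)+\eta(v)\leq|B_c(u)\cap B_c(v)|\quad\text{for }(u,v)\in G\,.\]
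Let $T_+$ be the part of $T$ on which $\eta>0$, and put $\alpha=\int_{T_+}\eta$ and $\beta=-\int_{T\setminus T_+}\eta$.

If $|T_+|\leq2L$, integrating over the pairs of $G$ in $T_+\times(T\setminus T_+)$ gives $(t-3L)\alpha-2L\beta\leq\Omega$. Since $t-3L\geq2t/5\geq2L$, we get $\alpha-\beta\leq5\Omega/(2t)$. Otherwise, integrating over the pairs of $G$ within $T_+$ gives $2L\alpha\leq\Omega$, and integrating over all of $G$ gives $2(t-L)\alpha-2t\beta\leq\Omega$. Adding these, $\alpha-\beta\leq\Omega/t$. This proves \eqref{fine}.

The bound \eqref{coarse} is trivial if $t<35$. Otherwise take $L=7$ and let $G$ consist of all pairs of colour $c$ in $T$. Then $\Omega\leq\int_{V_c}|B_c(z)\cap T|^2\,dz\leq7\int_Ta_c\leq49t$.
\end{proof}

Next we show that $a_c$ is on average at least about $1$. Put
\[\eps_c=\max\biggl\{0,1-\frac1{w_c}\int_{V_c}a_c\biggr\}\quad\text{and}\quad\Phi_c(T)=\int_{u\in T}\int_{v\in\Gamma_c(u)}(K(u,v)-1)\,.\]
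Note that $\sum_c\Phi_c(S\cap V_c)=\int_SA$ for every $S\subseteq V$.

\begin{prop}\label{lower}
For every $T\subseteq V_c$ we have
\begin{equation}\label{fisher}q\int_Ta_c+\Phi_c(T)+\int_{V_c\setminus T}A\geq q^2-O(q)\,.\end{equation}
Furthermore, $\sum_c\eps_c=O(q)$, and
\begin{equation}\label{slack}\sigma_c-a_c(u)\geq1-\eps_c-O(1/q)\quad\text{for every }u\in V_c\,.\end{equation}
\end{prop}
\begin{proof}
We have $\sum_{c'\neq c}|V_c\cap V_{c'}|=\int_{V_c}(r-1)=q^2+O(q)$, so the Cauchy--Schwarz inequality gives
\[\iint_{V_c\times V_c}(K-1)=\sum_{c'\neq c}|V_c\cap V_{c'}|^2\geq q^2-O(q)\,.\]
Pairs $(u,v)$ with $u\notin T$ contribute at most $\int_{V_c\setminus T}A$ to the left-hand side. Those with $u\in T$ and $v\in\Gamma_c(u)$ contribute $\Phi_c(T)$, and the rest contribute at most $(q+O(1))\int_Ta_c=q\int_Ta_c+O(q)$. This proves \eqref{fisher}. Taking $T=V_c$ gives $\eps_c=O(1/q+\Phi_c(V_c)/q^2)$, and since $\int A=O(q^3)$ we obtain $\sum_c\eps_c=O(q)$.

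For $v\in\Gamma_c(u)$, \eqref{union} gives $\sigma_c-a_c(u)\geq a_c(v)-|B_c(u)\cap B_c(v)|$. Integrate this over $v\in\Gamma_c(u)$. The first term on the right gives at least $w_c(1-\eps_c)-49$, and the intersection gives at most $\int_{B_c(u)}a_c\leq49$. Dividing by $w_c$ proves \eqref{slack}.
\end{proof}

Finally, we compare the number of colours with the number of lines in a projective plane. Suppose that $M=q^2+q+1$, and define
\[J=N-M\,,\quad\rho=r-q-1\,,\quad R=\int\rho\,,\quad P=\int(q-A)\,,\]
\[\Delta=\iint(K(u,z)-1)(r(z)-K(u,z))\,du\,dz\geq0\,.\]
All of these vanish if the sets $V_c$ are the lines of an evenly blown-up plane of order $q$.

\begin{prop}\label{count}
If $M=q^2+q+1$, then $\Delta\leq-qP+O(q^3)$. If in addition $\rho\geq0$ everywhere and $\sum_c|w_c-q-1|=O(q)$, then
\begin{equation}\label{defect}\Delta+(q+1)P\leq O(qR)+J(N+M-1)\end{equation}
and
\begin{equation}\label{Jbound}J\leq O\bigl((R+1)/q\bigr)\,.\end{equation}
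\end{prop}
\begin{proof}
Summing over ordered pairs of distinct colours, we have
\[\sum|V_c\cap V_{c'}|=\int r(r-1)\quad\text{and}\quad\sum|V_c\cap V_{c'}|^2=\iint K(K-1)=\int rA-\Delta\,.\]
Since $\sum(|V_c\cap V_{c'}|-1)^2\geq0$, it follows that
\begin{align*}\Delta&\leq\int r(A-2r+2)+N(N-1)\\
&=-(q+1)P+\int\rho(A-q)-\int\rho(3q+2+2\rho)+J(N+M-1)\,,\end{align*}
where we used $\int q(q+1)=M(M-1)$. The first statement follows, since $\rho=O(1)$ and $A,J=O(q)$. If $\rho\geq0$ we also get \eqref{defect}.

For \eqref{Jbound} we may assume $J>0$, in which case \eqref{defect} gives $P\leq O(R+qJ)$. Now $\sum_cw_c=(q+1)M+R$ and $\sum_cw_c^2=M^2+\int A=(q+1)^2M-P$. Expanding the square, we find that
\[(q+1)^2J=\sum_c(w_c-q-1)^2+P+2(q+1)R\leq O(q+qR+qJ)\,,\]
which gives \eqref{Jbound} for large $q$.
\end{proof}

\section{Upper bounds}\label{sec:ub}
For $3$-graphs the upper bound we need is already in Theorem~\ref{old}. For $k$-graphs, it is natural to place the vertices at the points of a projective space and colour each $(k-1)$-set by the hyperplane it spans. The difficulty is to choose hyperplanes for the dependent sets in a consistent way. We do this by lifting the points to general position over $\FF_q(t)$ and reducing their spans modulo $t$, a standard device in the theory of valuated matroids \cite{DW92}.

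\begin{thm}\label{construct}
Fix $k\geq3$ and a prime power $q\geq k$. For every large $n$ there is an $n$-vertex $k$-graph $\HH$ with
\[\delta_{k-1}(\HH)\geq\frac{q-k+1}{q^2}\,n-O(1)\quad\text{and}\quad\tc(\HH)\leq\frac{q^{k-1}-1}{q^k-1}\,n+O(1)\,.\]
\end{thm}
\begin{proof}
Distribute the vertices as evenly as possible among the $(q^k-1)/(q-1)$ points of the projective space of $\FF_q^k$, and let $p(v)\in\FF_q^k$ represent the point of $v$. Choose vectors $\tilde p(v)\in\FF_q[t]^k$, congruent to $p(v)$ modulo $t$, so that any $k-1$ of them are linearly independent over $\FF_q(t)$. They can be chosen one at a time: each must avoid finitely many proper subspaces, and a non-zero polynomial cannot vanish on a product of infinite sets.

For a set $S$ of $j\leq k-1$ vertices, let $\Lambda_S$ be the intersection of $\FF_q[t]^k$ with the $\FF_q(t)$-span of $\tilde p(S)$, and let $U(S)\subseteq\FF_q^k$ be its reduction modulo $t$. The module $\Lambda_S$ is free of rank $j$, and $\Lambda_S\cap t\FF_q[t]^k=t\Lambda_S$. Hence $U(S)$ has dimension $j$. It contains $p(v)$ for every $v\in S$, and contains $U(T)$ for every $T\subseteq S$.

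Let the edges of $\HH$ be the $k$-sets all of whose $(k-1)$-subsets $S$ have the same hyperplane $U(S)$. This hyperplane is constant on each tight component and contains the points of all its vertices, which gives the bound on $\tc(\HH)$.

Now fix a $(k-1)$-set $S$. Suppose that $u\notin S$, and that $p(u)$ lies in $U(S)$ but not in $U(T)$ for any $(k-2)$-set $T\subset S$. For each such $T$, the hyperplane $U(T\cup\{u\})$ contains $U(T)$ and $p(u)$, which together span $U(S)$. Thus $S\cup\{u\}$ is an edge. The proportion of points which are suitable for $u$ is at least
\[\frac{(q^{k-1}-1)-(k-1)(q^{k-2}-1)}{q^k-1}\geq\frac{q-k+1}{q^2}\,,\]
as required.
\end{proof}

This gives the upper bound in Theorem~\ref{higher}. For small $x$, take the largest prime $q\leq1/x-2k$. Then $x\leq(q-k+1)/q^2$, and $q\sim1/x$ by the prime number theorem, so $f_k(x)\leq(1+o(1))x$.

\begin{rem}
The upper bound of \cite{GHM} is not always exact for larger $x$. Take a set $W$ of $2n/5$ vertices and sets $W_1,W_2,W_3$ of $n/5$ vertices each. Give colour $i$ to the pairs between $W$ and $W_i$, and colour $0$ to those between different sets $W_i,W_j$. Colour the pairs within $W$ uniformly at random from $\{1,2,3\}$, and those within $W_i$ with $i$ or $0$, with probabilities $2/3$ and $1/3$. With high probability the monochromatic triangles form a $3$-graph of minimum codegree $(11/45+o(1))n$, and each colour meets $3n/5$ vertices. So $f_3(x)\leq3/5<y_1$ for $x<11/45$, although $11/45>x_2$.
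\end{rem}

\section{Lower bounds}\label{sec:lb}
Most of this section is devoted to the following bound on the number of components.

\begin{thm}\label{components}
There is a constant $C$ such that the following holds for every sufficiently large integer $q$. Suppose $\HH$ is an $n$-vertex $3$-graph with $\delta_2(\HH)>x_{q+1}n$ and $\tc(\HH)<n/q$. Then $\HH$ has at most $q^2+q+C$ tight components. If $\delta_2(\HH)\geq(x_{q+1}+Cq^{-3})n$, then it has at most $q^2+q+1$.
\end{thm}
\begin{proof}
We take $C$ large and $q$ large in terms of $C$; implied constants will not depend on $C$. Colour by tight components, with $M=q^2+q+1$. Since $Mx_{q+1}>q-2$, we may take $\delta=q-2$. We have $w_c<M/q=q+1+1/q$ for every $c$, so the colouring is $q$-balanced and $r\geq q+1$ everywhere. Let $Y$ be the set of vertices with $r=q+1$, let $X=V\setminus Y$, and write $X_c=X\cap V_c$ and $Y_c=Y\cap V_c$.

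\begin{clm}\label{dichotomy}
Either $|Y|=O(q)$ and $\sum_c|w_c-q|=O(q)$, or $|X|=O(q)$ and $\sum_c|w_c-q-1|=O(q)$.
\end{clm}
\begin{poc}
Summing \eqref{coarse} with $T=X_c$ over all colours, and using \eqref{excess}, gives $\int_X(A-M+r\delta)\leq O(q^2)$. On $X$ we have $M-r\delta\leq q+5$, so
\begin{equation}\label{AonX}\int_X(A-q)\leq O(q^2)\,.\end{equation}
For $v\in X$, \eqref{defA} gives $\sum_{c\ni v}(w_c-q)\leq A(v)-q+1$, and hence $\sum_c|X_c|(w_c-q)\leq O(q^2)$. By \eqref{coarse} with $T=V_c$, we have $w_c-q=\sigma_c-2\geq-2\eps_c-O(1/q)$. So, by Proposition~\ref{lower}, the negative terms of this sum total $O(q^2)$ in absolute value, and
\begin{equation}\label{Xsize}\sum_c|X_c|\cdot|w_c-q|=O(q^2)\,.\end{equation}

Proposition~\ref{lower} also gives $\int A\geq\sum_cw_c(1-\eps_c)\geq qM-O(q^2)$. Together with \eqref{AonX}, this shows that $\int_Y(q-A)\leq O(q^2)$. For $v\in Y$ we have $q-A(v)=\sum_{c\ni v}(q+1-w_c)$, and each term exceeds $-1/q$. Therefore
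\begin{equation}\label{Ysize}\sum_c|Y_c|\cdot|w_c-q-1|=O(q^2)\,.\end{equation}

Since $|w_c-q|+|w_c-q-1|\geq1$, it follows that $\sum_c\min\{|X_c|,|Y_c|\}=O(q^2)$. Every pair of vertices lies in some $V_c$, so
\[|X||Y|\leq\sum_c|X_c||Y_c|=O(q^3)\,.\]
Thus one of $X,Y$ has weight $O(q)$. If it is $Y$, then $\sum_c|Y_c|=O(q^2)$, so \eqref{Xsize} remains true with $w_c$ in place of $|X_c|$, and $\sum_c|w_c-q|=O(q)$. If it is $X$, we use \eqref{Ysize} in the same way.
\end{poc}

We treat the two alternatives in turn.

\begin{case}$|Y|=O(q)$ and $\sum_c|w_c-q|=O(q)$.\end{case}
Here the colouring resembles a plane of order $s=q+1$, and we shall show that its codegree is too large for this to be possible. Rescale so that $M=s^2+s+1$, and let $\delta=\delta_2(\HH)M/n$. Each $w_c$ increases by $2+O(1/q)$, so now $\sum_c|w_c-s-1|=O(s)$. Also $w_c<M/q<s+3$ and $\delta>Mx_s=\frac{s^2+1}{s+1}$. Hence the colouring is $s$-balanced, and
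\begin{equation}\label{strict}M-(s+1)\delta<s\,.\end{equation}
Define $J$, $\rho$, $R$, $P$ and $\Delta$ as in Section~\ref{sec:basic}, with $s$ in place of $q$. Thus $\rho=-1$ on $Y$ and $\rho\geq0$ on $X$.

\begin{clm}\label{key}
For an absolute constant $C_1$, we have $\delta\int_X\rho-P<C_1(\Delta/s^2+|Y|)$.
\end{clm}
\begin{poc}
First consider a colour $c$ with $|X_c|\geq s/2$. Let $G_c$ consist of the pairs $(u,v)$ of colour $c$ in $X_c$ with $K(u,v)\leq s/2$. For each $u$, the vertices $v$ with $K(u,v)>s/2$ have weight at most $A(u)/(s/2-1)=O(1)$. So \eqref{fine} applies to $X_c$ and $G_c$, with $L=O(1)$.

If $(u,v)\in G_c$ and $z$ is any vertex, then at most $s/2$ of the $r(z)\geq s$ colours at $z$ meet both $u$ and $v$. Consequently
\[(r(z)-K(u,z))+(r(z)-K(v,z))\geq s/2\,.\]
Applying this to each $z\in B_c(u)\cap B_c(v)$, and using the symmetry between $u$ and $v$, gives
\[\iint_{G_c}|B_c(u)\cap B_c(v)|\leq\frac4s\int_{z\in V_c}a_c(z)\int_{u\in B_c(z)}(r(z)-K(u,z))\,.\]
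Each pair $(u,z)$ occurs on the right for at most $K(u,z)-1$ colours, and $a_c(z)\leq7$. By \eqref{fine}, the sum of $\int_{X_c}(2a_c-\sigma_c)$ over these colours is therefore at most $O(\Delta/s^2)$.

Every other colour has $|Y_c|>s/3$. Since $\sum_c|Y_c|=s|Y|$, there are at most $3|Y|$ such colours, and we use \eqref{coarse} for each of them. Now \eqref{strict} and \eqref{excess} give
\[\int_X(A-s+\delta\rho)<\int_X(A-M+r\delta)\leq O(\Delta/s^2+|Y|)\,.\]
Finally, on $Y$ we have $A<sM/q-M<s+3$, so $\int_Y(A-s)\leq3|Y|$. Adding the last two bounds proves the claim.
\end{poc}

We next show that $Y$ is empty. Claim~\ref{key} gives $-P\leq O(\Delta/s^2+s)$, while Proposition~\ref{count} gives $\Delta\leq-sP+O(s^3)$. Hence $\Delta=O(s^3)$ and $-P\leq O(s)$.

Suppose that $v\in Y$. The $s$ sets $\Gamma_{c'}(v)$ with $c'\ni v$ partition $V$. For each colour $c\not\ni v$, the ordered pairs of vertices of $V_c$ which lie in a common part have weight at least $w_c^2/s$. A pair $(u,z)$ in the part $\Gamma_{c'}(v)$ is counted for at most $K(u,z)-1$ such colours, since both vertices also meet $c'$. Thus
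\[s\int A\geq\sum_{c\not\ni v}w_c^2\geq M^2+\int A-s(s+3)^2\,,\]
and so $(s-1)\int A\geq s^4+s^3-O(s^2)$. As $(s-1)sM=s^4-s$, this means that $-P\geq s^2-O(s)$, a contradiction.

So $Y=\emptyset$, and both \eqref{defect} and \eqref{Jbound} apply. By Claim~\ref{key}, the quantity $\lambda=P-\delta R+C_1\Delta/s^2$ is positive. Substituting for $P$ in \eqref{defect}, and using $(s+1)\delta>s^2$, gives
\[\frac\Delta2+(s+1)\lambda+\frac{s^2R}2\leq J(N+M-1)\]
for large $s$. Hence $J>0$ and $R=O(J)$. Since $J$ is an integer, $J\geq1$. But now \eqref{Jbound} gives $J\leq O(J/s)$, which is impossible. This case therefore does not occur.

\begin{case}$|X|=O(q)$ and $\sum_c|w_c-q-1|=O(q)$.\end{case}
We keep $M=q^2+q+1$, so that $\rho\geq0$ and $R=O(|X|)$. By \eqref{Jbound},
\begin{equation}\label{JX}J\leq O\bigl((|X|+1)/q\bigr)\,.\end{equation}
In particular $J\leq O(1)$, which proves the first statement of the theorem.

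For the second, we may take $\delta=q-2+C/q$, which is at most $q-7/4$. Put
\[S_c=\int_{X_c}(1+a_c-\sigma_c)\,.\]
For $u\in X$ we have $\sum_{c\ni u}(\sigma_c-a_c(u))=M-r(u)\delta$, and $r(u)(\delta+1)-M\geq C-3$. So $\sum_cS_c\geq(C-3)|X|$.

\begin{clm}\label{smallX}
We have $\sum_cS_c\leq O(q)$.
\end{clm}
\begin{poc}
If $|X_c|\leq2L_0$, we use the bound $S_c\leq|X_c|(\eps_c+O(1/q))$ from \eqref{slack}. These colours contribute at most $O(q)$, since $\sum_c\eps_c=O(q)$ and $\sum_c|X_c|=O(q^2)$.

If $|X_c|>2L_0$ and $\sigma_c\geq5/2$, then \eqref{coarse} gives $S_c\leq|X_c|(1-\sigma_c/2)+L_0/2<0$.

The remaining colours have $w_c<\delta+5/2\leq q+3/4$, so there are $O(q)$ of them. On $Y$ we have $A<(q+1)M/q-M<q+2$. Hence \eqref{fisher}, with $T=X_c$, gives
\[q\int_{X_c}a_c+\Phi_c(X_c)\geq q^2-q|Y_c|-O(q)=q|X_c|-O(q)\,.\]
Using \eqref{coarse} once more,
\[S_c\leq\int_{X_c}(1-a_c)+L_0\leq\frac{\Phi_c(X_c)}q+O(1)\,.\]
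Since $\sum_c\Phi_c(X_c)=\int_XA=O(q^2)$, these colours also contribute at most $O(q)$.
\end{poc}

It follows that $|X|=O(q/C)$. If $C$ and $q$ are large enough, \eqref{JX} now gives $J<1$, and so $N\leq q^2+q+1$.
\end{proof}

To identify when the bound is attained, we use the following consequence of F\"uredi's theorem on fractional matchings (see \cite[Section 4]{GHM} for this form).

\begin{thm}[F\"uredi \cite{Fur81}]\label{furedi}
If $q\geq2$ and there is no projective plane of order $q$, then every intersecting $(q+1)$-uniform multi-hypergraph with $m\geq1$ edges has a vertex of degree at least $m/q$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $C$ to be one more than the constant in Theorem~\ref{components}. Let $x>x_{q+1}$, and let $\HH$ have $n$ vertices and minimum codegree at least $xn-O(1)$, where $n$ is large. Note that
\[\frac1q>\frac{q+2}{(q+1)^2}>y_q\,.\]
We may therefore assume that $\tc(\HH)<n/q$, so that every vertex meets at least $q+1$ of the $N$ tight components. Then $N\tc(\HH)\geq(q+1)n$. By Theorem~\ref{components},
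\[\frac{\tc(\HH)}n\geq\frac{q+1}{q^2+q+C}\geq y_q-Cq^{-3}\,.\]
If $x\geq x_{q+1}+Cq^{-3}$, then $N\leq q^2+q+1$ and so $\tc(\HH)\geq y_qn$. When a plane of order $q$ exists, Theorem~\ref{old} gives the matching upper bound for $x\leq x_q$.

Suppose instead that there is no such plane, and that exactly $m$ vertices meet exactly $q+1$ components. The sets of components at these vertices form an intersecting multi-hypergraph of maximum degree at most $\tc(\HH)$, so $m\leq q\tc(\HH)$ by Theorem~\ref{furedi}. Hence
\[(q^2+q+1)\tc(\HH)\geq(q+2)n-m\geq(q+2)n-q\tc(\HH)\,,\]
and $f_3(x)\geq(q+2)/(q+1)^2>y_q$.
\end{proof}

It remains to prove the lower bound in Theorem~\ref{higher}, for which we apply Proposition~\ref{lower} to vertex links.

\begin{thm}\label{four}
Let $q$ be a large real number. If $\HH$ is a $4$-graph on $n\geq q$ vertices with $\delta_3(\HH)\geq n/q$, then $\tc(\HH)\geq(q+3-O(1/q))n/q^2$.
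\end{thm}
\begin{proof}
Give the vertices total weight $q^2$, and colour each triple by the tight component of the edges containing it. Define $V_c$ and $w_c$ as before; we may assume that $w_c\leq q+4$ for every $c$. For $z\in V_c$, let $V_c(z)$ be the set of $y\neq z$ which lie with $z$ in a triple of colour $c$. Put $D_z=V_c\setminus V_c(z)$. For $y\in V_c(z)$, let $E_{yz}$ be the set of $u\in V_c(y)\cap V_c(z)$ such that $uyz$ does not have colour $c$; for other $y$ let $E_{yz}=\emptyset$. By the codegree condition, each of the sets $D_z$ and $E_{yz}$ has weight at most $4$.

Fix $z$, colour each pair $uy$ in $V\setminus\{z\}$ by the colour of $uyz$, and colour the loops as before. This is a $q$-balanced colouring with $\delta=q$, in which colour $c$ has vertex set $V_c(z)$, and $B_c(y)\subseteq D_y\cup E_{yz}$. By Proposition~\ref{lower},
\[\sum_{c\ni z}\int_{y\in V_c(z)}(|D_y|+|E_{yz}|)\geq(1-O(1/q))\sum_{c\ni z}|V_c(z)|\,,\]
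where $D_y$ and $E_{yz}$ refer to the colour $c$. Integrating over $z$, and using $|V_c(z)|\geq w_c-4$, we find a colour $c$ for which independent uniformly random vertices $y,z\in V_c$ satisfy
\begin{equation}\label{linkavg}\mathbb E(|D_y|+|E_{yz}|)\geq1-O(1/q)\,.\end{equation}

Choose $z_1,z_2,z_3$ independently and uniformly from $V_c$, and let $W$ be the union of the three sets $D_{z_i}$ and the three sets $E_{z_iz_j}$. With probability $1-O(1/q)$ these vertices form a triple of colour $c$. No vertex of $W$ then extends this triple to an edge, so $|W|\leq w_c-q$. Since always $|W|\leq24$, we have $\mathbb E|W|\leq w_c-q+O(1/q)$.

On the other hand, fix $u\in V_c$. We have $u\in D_{z_i}$ if and only if $z_i\in D_u$, which has probability at most $4/q$. Similarly, $u\in E_{z_iz_j}$ if and only if $z_j\in E_{uz_i}$, which has probability at most $4/q$ given any value of $z_i$. The sets $D_{z_i}$ and $E_{z_iz_j}$ are disjoint, and the events that $u$ lies in any other two of the six sets are independent, after conditioning on the shared vertex if there is one. So any two of the six sets have an intersection of expected weight $O(1/q)$. By \eqref{linkavg}, $\mathbb E|W|\geq3-O(1/q)$, and hence $w_c\geq q+3-O(1/q)$.
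\end{proof}

Letting $q$ decrease to $1/x$ gives $f_4(x)\geq x+3x^2-O(x^3)$. As observed in \cite{GHM}, we have $f_k\geq f_{k-1}$, because a tight component in the link of a vertex extends to one of the whole $k$-graph. Together with Section~\ref{sec:ub}, this proves Theorem~\ref{higher}.

\end{document}
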